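\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\Mgon}{\mathbb{M}^{\mathrm{nd}}_{g,d}}
\newcommand{\Mexp}{\mathbb{M}^{\mathrm{nd}}_{g,\underline{d}}}
\DeclareMathOperator{\gon}{gon}
\DeclareMathOperator{\egon}{egon}
\DeclareMathOperator{\lw}{lw}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\sn}{sn}

\title[The genus threshold for the $d$-gonal locus]{The optimal genus threshold for the $d$-gonal locus of tropical plane curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Mgon$ be the locus of tropical plane curves of genus $g$ and gonality $d$, and let $\Mexp$ be the locus of those whose Newton polygon has expected gonality $d$. Leitz, Morrison, Newman-Taylor and Wang proved that these loci have the same dimension when $d\geq3$ and $g\geq\max\{d^3,32\}$. We prove this for $g\geq 2d^{5/2}$, and we determine the true threshold asymptotically: it is $\frac{\sqrt2}{4}d^{5/2}$ for even $d$ and $\frac14d^{5/2}$ for odd $d$, up to $O(d^{9/4})$. The exact constants rest on a lower bound for gonality that holds for every triangulation and every choice of edge lengths.
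\end{abstract}

\maketitle

\section{Introduction}

The gonality of a non-degenerate algebraic curve depends only on its Newton polygon $P$, by a theorem of Castryck and Cools \cite{CC17}. This number is the \emph{expected gonality} $\egon(P)$, and with few exceptions it is the lattice width of $P$. For the skeleton $\Gamma$ of a smooth tropical curve with Newton polygon $P$, specialization \cite{Bak08} gives only the inequality $\gon(\Gamma)\leq\egon(P)$.

To compare the two invariants in moduli, Leitz, Morrison, Newman-Taylor and Wang \cite{LMNW} introduced two loci in the space $\M_g^{\mathrm{nd}}$ of tropical plane curves of genus $g$ from \cite{BJMS}:
\[
\Mgon=\{\Gamma\in\M_g^{\mathrm{nd}}:\gon(\Gamma)=d\},\qquad
\Mexp=\bigcup_{g(P)=g,\ \egon(P)=d}\M_P .
\]
Here $\M_P$ is the set of skeleta arising from $P$. By \cite{CDJMS}, the second locus has the same dimension as the space $\mathcal M^{\mathrm{nd}}_{g,d}$ of non-degenerate algebraic curves of genus $g$ and gonality $d$. Their main theorem \cite[Theorem 1.2]{LMNW} says that
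\begin{equation}\label{eq:main}
\dim\bigl(\Mgon\bigr)=\dim\bigl(\Mexp\bigr)
\end{equation}
whenever $d\geq3$ and $g\geq\max\{d^3,32\}$.

How large does the genus really have to be? Let $g_0(d)$ be the least non-negative integer such that \eqref{eq:main} holds for all $g\geq g_0(d)$. Our main theorem gives both its order of growth and its leading constant.

\begin{theorem}\label{thm:main}
For every $d\geq3$, the equality \eqref{eq:main} holds for all $g\geq2d^{5/2}$. Moreover,
\[
g_0(d)=\begin{cases}
\frac{\sqrt2}{4}\,d^{5/2}+O(d^{9/4})&\text{for even }d,\\[3pt]
\frac14\,d^{5/2}+O(d^{9/4})&\text{for odd }d.
\end{cases}
\]
\end{theorem}

Since $2d^{5/2}\leq\max\{d^3,32\}$ for all $d\geq3$, this contains the theorem of \cite{LMNW}. The lower bound on $g_0(d)$ also shows that the hypothesis on the genus cannot be dropped, contrary to \cite[Conjecture 1.3]{LMNW}.

The exponent and the dependence on parity have an arithmetic source. The genus of a lattice trapezoid of height $d$ whose sides pass through a lattice point at every integer height is a multiple of
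\[
q_d=\begin{cases}d-1&\text{for even }d,\\ (d-1)/2&\text{for odd }d.\end{cases}
\]
Other genera are reached by cutting off corners, and this costs moduli. Let $\kappa(g,d)$ be the least integer $\kappa\geq0$ such that $q_d$ divides $g+\kappa$, and put
\[
\sigma(k)=\min\Bigl\{\sum_i j_i\ :\ j_i\in\Z_{\geq2},\ \sum_i\binom{j_i}{2}=k\Bigr\},\qquad \sigma(0)=0.
\]
The upper bounds in Theorem~\ref{thm:main} come from the following criterion.

\begin{theorem}\label{thm:criterion}
Let $d\geq3$ and $\sigma=\sigma(\kappa(g,d))$. If $g\geq(3+\sigma/4)\,d^2$, then \eqref{eq:main} holds.
\end{theorem}

For instance, $g\geq3d^2$ is enough when $q_d$ divides $g$. Below the order $d^{5/2}$, however, such genera are rare.

\begin{theorem}\label{thm:density}
Suppose $G=G(d)$ satisfies $G/d^2\to\infty$ and $G/d^{5/2}\to0$ as $d\to\infty$. Then $\dim(\Mgon)>\dim(\Mexp)$ for all but $o(G)$ of the genera $g\leq G$.
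\end{theorem}

In \cite{LMNW}, polygons of expected gonality greater than $d$ are handled by showing that all of them have few moduli. With the estimates of this paper, that approach reaches the exponent $5/2$ but loses a factor of two in the constant. To recover this factor we show that the polygons of width $d+1$ with the most moduli carry no curve of gonality $d$.

\begin{theorem}\label{thm:long}
Let $1\leq d<w$ be integers. Suppose the lattice polygon $P\subset\R\times[0,w]$ has an edge of length greater than $2d$ on each of the lines $y=0$ and $y=w$. Then every smooth tropical curve with Newton polygon $P$ has gonality greater than $d$.
\end{theorem}

The proof combines a maximum principle on the tropical curve with an average over a torus, in the style of Blichfeldt's lemma \cite{Bli14}.

Several of our other steps build on \cite{LMNW}. From that paper we take the plan of placing a scramble inside a beehive triangulation, the comparison of a polygon with a trapezoid through Pick's theorem, and the use of corner cuts and triangular numbers to adjust the genus. Beehive triangulations and the formula for $\dim(\M_P)$ are due to Coles, Dutta, Jiang, Morrison and Scharf \cite{CDJMS}.

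\subsection{Organization of the paper}
Section~\ref{sec:background} fixes notation and states the results we quote. Section~\ref{sec:lower} shows that $\dim(\Mgon)\geq\dim(\Mexp)$ for $g\geq3d^2$. Section~\ref{sec:long} proves Theorem~\ref{thm:long}, and Section~\ref{sec:upper} gives two upper bounds on dimensions. We deduce Theorem~\ref{thm:criterion} in Section~\ref{sec:equal}. Section~\ref{sec:sharp} constructs large families of curves of gonality $d$ from wider polygons, and completes the proofs of Theorems~\ref{thm:main} and~\ref{thm:density}.

\section{Background and definitions}\label{sec:background}

Throughout, $t^+=\max\{t,0\}$. As in \cite{LMNW}, we set
\[
U(g,w)=g+\frac{2g}{w-1}+2w-3.
\]

\subsection{Lattice polygons and subdivisions}
A \emph{polygon} is a two-dimensional convex lattice polygon, and equivalence is taken under $\Z$-affine transformations. We write $A(P)$ for the area of $P$, $\lw(P)$ for its lattice width, and $g(P)$ and $r(P)$ for its numbers of interior and boundary lattice points. Fejes T\'oth and Makai \cite{FM74} proved that
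\begin{equation}\label{eq:area}
A(P)\geq\tfrac38\lw(P)^2.
\end{equation}
The convex hull of the interior lattice points is $P^{(1)}$. The polygon is \emph{non-hyperelliptic} if $P^{(1)}$ is two-dimensional, and \emph{maximal} if no larger polygon has the same $P^{(1)}$. A non-hyperelliptic $P$ is maximal exactly when it is obtained by moving all edges of $P^{(1)}$ out by lattice distance one \cite[Proposition 2.1]{LMNW}. Equivalently, each edge of $P$ has at least two interior lattice points at lattice distance one. A \emph{column vector} is a nonzero $v\in\Z^2$ such that $v+((P\setminus\tau)\cap\Z^2)\subset P$ for some edge $\tau$, and $c(P)$ is the number of these.

Let $\Sigma=\conv\{(0,0),(1,0),(0,1)\}$ and $\Upsilon=\conv\{(-1,-1),(1,0),(0,1)\}$. For non-hyperelliptic $P$ one has $\egon(P)=\lw(P^{(1)})+2$, except that $\egon(2\Upsilon)=3$. All other polygons have expected gonality at most $2$. By \cite[Theorem 4]{CC12}, $\lw(P)=\egon(P)$ unless $P$ is equivalent to $2\Upsilon$ or to $n\Sigma$ with $n\geq 2$, and in those cases $\lw(P)=\egon(P)+1$. In particular, among polygons of genus at least $3d^2$, expected gonality $d$ is the same as lattice width $d$.

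Subdividing each cell of a regular subdivision by one common height function gives a regular subdivision \cite[2.3.16]{DRS}. A generic strictly convex height function refines it in this way to a regular unimodular triangulation. The \emph{honeycomb triangulation} of a triangle equivalent to $n\Sigma$ is the one cut out by the lattice lines parallel to its sides.

\subsection{Rows of a polygon}
We say that $P$ has \emph{height} $w$ if its projection to the $y$-axis is $[0,w]$. Assume $w\geq2$, and write $g=g(P)$ and
\[
P=\{(x,y):0\leq y\leq w,\ L(y)\leq x\leq R(y)\},\qquad \lambda(y)=R(y)-L(y).
\]
The function $L$ is convex, $R$ is concave, and both are affine between consecutive integers. Let $\delta$ be the number of non-integers among the values $L(y),R(y)$ for $y=1,\dots,w-1$. Then
\begin{equation}\label{eq:r}
r(P)=\lambda(0)+\lambda(w)+2w-\delta .
\end{equation}
By concavity, $A(P)=\frac w2(\lambda(0)+\lambda(w))+E$ with $E\geq0$. As in \cite[Section 5]{LMNW}, Pick's theorem now gives
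\begin{equation}\label{eq:Lambda}
\Lambda(P):=\frac{2g}{w-1}+2w+2-r(P)=\frac{2E+w\delta}{w-1}\geq\delta\geq0 .
\end{equation}

\subsection{Gonality and scramble number}
For a continuous piecewise linear function $f$ on a metric graph, $\ord_p(f)$ is the sum of the outgoing slopes at $p$, and $(f)=\sum_p\ord_p(f)\,p$. We call $f$ \emph{rational} if its slopes are integers. A divisor $D$ has \emph{positive rank} if for each point $p$ there is a rational $f$ with $D+(f)\geq p$. The gonality is the least degree of such a divisor. Attaching trees does not change it.

A \emph{scramble} on a finite graph is a family of connected vertex sets, called eggs \cite{HJJS}. We only use scrambles in which any two eggs meet. The order of such a scramble is the least size of a vertex set meeting every egg, and it is a lower bound for the scramble number $\sn$. The scramble number is monotone under taking subgraphs and invariant under subdivision \cite{HJJS}. For a graph with a bridge it is the larger of the scramble numbers of the two sides, and for a loopless model of a metric graph $\Gamma$ it is at most $\gon(\Gamma)$ \cite[Lemmas 2.4 and 2.15]{EEH}.

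\subsection{Tropical curves and their moduli}
Let $h$ be a height function inducing a unimodular triangulation $\Delta$ of $P$. The associated smooth tropical curve $\mathcal C$ is the corner locus of
\[
H(p)=\max_{z\in P\cap\Z^2}\bigl(\langle z,p\rangle-h(z)\bigr),\qquad p=(X,Y)\in\R^2 .
\]
The min-plus convention differs from this by $p\mapsto-p$. Each vertex $v$ of $\mathcal C$ is dual to a triangle $T_v$ of $\Delta$. The primitive directions $n_1,n_2,n_3$ of the edges at $v$ are the outer normals of $T_v$. They sum to zero, and any two form a basis of $\Z^2$. The outgoing slope of $H$ along $n_i$ is $\max_{z\in T_v}\langle z,n_i\rangle$. These three slopes sum to $1$, as one checks for $T_v=\Sigma$. Each primitive segment of $\partial P$ contributes one ray, in the direction of its outer normal.

The union of the bounded edges of $\mathcal C$ is its skeleton with trees attached, so we may compute gonality there. Let $\M_\Delta$ be the set of skeleta dual to $\Delta$. Its dimension is the rank of the linear map from height functions to edge lengths of the skeleton \cite{BJMS}. Following \cite{LMNW}, $\dim(\Mgon)$ is the largest dimension of a ball contained in $\Mgon$.

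Let $P$ be maximal and non-hyperelliptic. Moving an edge $\tau$ of $P^{(1)}$ out by one gives a face $\tau^{(-1)}$ of $P$, and $P$ is subdivided into $P^{(1)}$ and the strips $\conv(\tau\cup\tau^{(-1)})$. A \emph{beehive triangulation} is a unimodular refinement in which, for every $\tau$, as many points of $\tau$ as possible are joined to two or more points of $\tau^{(-1)}$.

\begin{proposition}\label{prop:known}
Let $P$ be a polygon.
\begin{enumerate}
\item Every $\Gamma\in\M_P$ has $\gon(\Gamma)\leq\egon(P)$ \cite[Lemma 3.2]{LMNW}.
\item If $P$ is non-hyperelliptic and $P'$ is the maximal polygon with the same interior polygon, then $\M_P\subset\M_{P'}$ \cite[Lemma 2.6]{BJMS}.
\item If $P$ is maximal and non-hyperelliptic, then
\[\dim(\M_P)=g(P)+r(P)-3-c(P),\]
and $\dim(\M_\Delta)=\dim(\M_P)$ for every regular beehive triangulation $\Delta$. This is from \cite{CDJMS}; see also \cite[Lemmas 3.7 and 3.8]{LMNW}.
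\end{enumerate}
\end{proposition}

Thus a maximal non-hyperelliptic polygon of genus $g$ and height $w$ satisfies
\begin{equation}\label{eq:dim}
\dim(\M_P)=U(g,w)+2-\Lambda(P)-c(P)\leq U(g,w)+2 .
\end{equation}

\section{A lower bound on $\dim(\Mgon)$ for $g\geq 3d^2$}\label{sec:lower}

The following statement is proved for $g\geq d^3$ in \cite[Proposition 4.1]{LMNW}.

\begin{proposition}\label{prop:lower}
If $d\geq3$ and $g\geq3d^2$, then $\dim(\Mgon)\geq\dim(\Mexp)$.
\end{proposition}

We first bound $\dim(\Mexp)$ from below, which forces a polygon attaining this dimension to have a long edge. We then use a triangle of interior points in place of the rectangular crystal of \cite{LMNW}, because a triangle needs only one long row.

\subsection{Cut trapezoids}
Let $w\geq3$ and $e,b\geq0$ be integers. Let $J=(j_1,\dots,j_s)$ be a possibly empty list of integers in $[2,w-1]$ whose sum $|J|$ is less than $b+ew$. We define
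\[
T(w,e,b,J)=\{0\leq y\leq w,\ 0\leq x\leq\rho(y)\},\qquad
\rho(y)=b+e(w-y)-\sum_i(j_i-y)^+ .
\]
Counting lattice points row by row shows that this polygon has
\begin{equation}\label{eq:trap}
g=\frac{(w-1)(2b+ew-2)}2-\sum_i\binom{j_i}2,\qquad r=\rho(0)+b+2w,\qquad \Lambda\leq|J| .
\end{equation}

\begin{lemma}\label{lem:sigma}
We have $\sigma(k)\leq2k$ and $\sigma(k)\leq\frac32+\sqrt{6k+9/4}$. Moreover, $\sigma(k)\leq\sqrt{2k}+O(k^{1/4})$.
\end{lemma}

\begin{proof}
For the first bound, take every $j_i=2$. By Gauss's theorem on triangular numbers, $k=\sum_{i=1}^3\binom{j_i}2$ with $j_i\geq1$. Then $\sum(j_i-\frac12)^2=2k+\frac34$, and Cauchy--Schwarz gives the second bound. For the third, take the largest $j$ with $\binom j2\leq k$. Then $j\leq\sqrt{2k}+1$ and $k-\binom j2<j$, and we apply the second bound to this remainder.
\end{proof}

\begin{lemma}\label{lem:explower}
Let $d\geq3$, $g\geq3d^2$ and $\sigma=\sigma(\kappa(g,d))$. Then
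\[\dim(\Mexp)\geq U(g,d)-\sigma-2.\]
\end{lemma}

\begin{proof}
Put $\kappa=\kappa(g,d)$ and let $J$ attain $\sigma(\kappa)$. We have $\kappa\leq d-2$, and $\kappa=0$ if $d=3$. Hence $\sigma\leq2d-4$ and all $j_i\leq d-2$. The integer $n=2(g+\kappa)/(d-1)$ is at least $6d+6$, and it is even when $d$ is even. So we can write $n=2b+ed-2$ with $e\in\{0,1\}$. The polygon $T=T(d,e,b,J)$ has genus $g$. It contains $[0,d]^2$, because $b\geq d$ and $\rho(0)\geq n/2-\sigma\geq d$. Therefore $\egon(T)=\lw(T)=d$.

The function $\rho$ bends only at heights in $[2,d-2]$. Hence every edge of $T$ has two interior lattice points at distance one, and $T$ is maximal.

A column vector $(v_1,v_2)$ pairs to at least $-1$ with the primitive inner normal of its edge $\tau$, and non-negatively with the other inner normals. So the four numbers $v_1$, $v_2$, $-v_2$, $-v_1-ev_2$ are at least $-1$, and at most one is negative. The only possibilities are $(\pm1,0)$ and $(0,\pm1)$ if $e=0$, and $(\pm1,0)$, $(0,-1)$ and $(1,-1)$ if $e=1$. Thus $c(T)\leq4$, and the lemma follows from \eqref{eq:dim} and \eqref{eq:trap}.
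\end{proof}

\subsection{Construction of the triangulation}
For an edge $\epsilon$ of a polygon $Q$, let $\mu(\epsilon)$ be the minimum of two numbers: the lattice length of $\epsilon$, and the number of interior lattice points of $Q$ at lattice distance one from the line through $\epsilon$. In a triangulation of $Q$, call a boundary lattice point an \emph{anchor} if it forms a triangle with two interior lattice points. Anchors will be used in Section~\ref{sec:sharp}.

\begin{lemma}\label{lem:extend}
Let $Q$ be non-hyperelliptic, and let $B\subset Q^{(1)}$ be equivalent to $k\Sigma$ for some $k\geq1$. Then $Q$ has a regular unimodular triangulation $\Delta$ such that:
\begin{enumerate}
\item $Q^{(1)}$ is a union of triangles of $\Delta$, and $\Delta$ contains the honeycomb triangulation of $B$;
\item the relative interior of each edge $\epsilon$ of $Q$ contains at least $\mu(\epsilon)-1$ anchors;
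\item if $Q$ is maximal, then $\Delta$ is a beehive triangulation.
\end{enumerate}
\end{lemma}

\begin{proof}
We adapt the construction in \cite{CDJMS} and \cite[Lemma 4.6]{LMNW}. Give height $0$ to the interior lattice points and height $1$ to the boundary lattice points. One cell of the resulting subdivision $\mathcal S$ is $Q^{(1)}$. Let $\epsilon$ be an edge with lattice points $v_0,\dots,v_\ell$, and suppose there are interior points $u_1,\dots,u_n$ at distance one from it, listed in the same direction. The convex hull of these two rows is also a cell of $\mathcal S$, supported by the affine function that is $1$ on the first row and $0$ on the second. For maximal $Q$, the subdivision $\mathcal S$ is the one in the definition of a beehive triangulation.

We refine $\mathcal S$ by a height function $h$. Take coordinates in which $B=k\Sigma$, and put $h=x^2+xy+y^2$ on the interior lattice points. This induces the honeycomb triangulation on $B$. Along each edge $\epsilon$, the differences $s_i=h(u_{i+1})-h(u_i)$ increase strictly. Set $s_0=-\infty$ and $s_n=\infty$.

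If $n,\ell\geq2$, choose indices $1=i_1\leq\dots\leq i_\ell=n$ taking $\mu(\epsilon)=\min\{n,\ell\}$ distinct values. We want the differences $t_a=h(v_a)-h(v_{a-1})$ to increase strictly and to satisfy $s_{i_a-1}<t_a<s_{i_a}$. For $1<a<\ell$, arrange this by choosing the heights of $v_1,\dots,v_{\ell-1}$. Then give all vertices of $Q$ very large heights, which arranges it for $a=1$ and $a=\ell$ on all edges at once. With these heights, $v_{a-1}v_au_{i_a}$ is a cell for each $a$. Finally, refine to a regular unimodular triangulation $\Delta$.

Property (1) holds by construction. The triangles on the primitive segments of $\epsilon$ have $\mu(\epsilon)$ distinct apexes among the $u_i$; when $n=1$ or $\ell=1$ this is automatic. No triangulation has more, which gives (3). Whenever two consecutive segments have different apexes, their common endpoint is an anchor, which gives (2).
\end{proof}

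\subsection{Curves of gonality at least $d$}
The scramble below is the classical three-sided bramble of a triangular grid.

\begin{lemma}\label{lem:honey}
Let $d\geq3$. Suppose a regular unimodular triangulation $\Delta$ of $P$ contains the honeycomb triangulation of a triangle $B\subset P^{(1)}$ equivalent to $(d-2)\Sigma$. Then every $\Gamma\in\M_\Delta$ has $\gon(\Gamma)\geq d$.
\end{lemma}

\begin{proof}
Let $G_d$ be the dual graph of the honeycomb triangulation of $(d+1)\Sigma$. An egg is a connected set of triangles having an edge on each of the three sides. Any two eggs meet. Indeed, we can add a vertex beyond each side, joined to the triangles along that side, and a fourth vertex joined to these three, while keeping the graph planar. Two disjoint eggs would then give a $K_{3,3}$ minor.

Let $S$ be a set of at most $d-1$ triangles. We find an egg disjoint from $S$. Call the triangles in $i-1\leq y\leq i$ \emph{floor} $i$, and let $s_i$ be the number of them in $S$. Let $j\leq d$ be the least index with $s_j=0$. Floor $j$ is connected and has edges on both non-horizontal sides. Let $K$ be its component in $G_d-S$, and let $n_i$ count the upward triangles of floor $i$ that lie in $K$. We claim that
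\[
n_i\geq d+2-i-(s_i+\dots+s_{j-1})\qquad(1\leq i\leq j).
\]
This is an equality for $i=j$. Since floors $1,\dots,i-1$ all meet $S$, we have $s_i+\dots+s_{j-1}\leq d-i$. So the claim for $i+1$ implies $n_{i+1}>s_i$. The upward triangles of floor $i+1$ rest on distinct downward triangles of floor $i$, and any $n\geq1$ downward triangles of a floor are adjacent to at least $n+1$ upward triangles of that floor. Discarding those in $S$ leaves $n_i\geq n_{i+1}+1-s_i$, which proves the claim. In particular $n_1\geq2$, so $K$ is an egg.

Hence $\sn(G_d)\geq d$. The three corner triangles are leaves, so the same bound holds for the graph $G_d'$ obtained by deleting them.

Now consider the union of the cycles of $\Gamma$ around the lattice points of $B$. Since $B$ is convex, a triangle of $\Delta$ outside $B$ can meet $B$ only in one vertex or one edge. The union therefore consists of the dual graph of the honeycomb on $B$, one edge across each primitive segment of $\partial B$, and a cycle through the outer ends of these edges in order. The same description applies to $G_d'$, so the two graphs are homeomorphic. It follows that $\gon(\Gamma)\geq\sn(G_d')\geq d$.
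\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Choose a maximal polygon $P$ of genus $g$ and expected gonality $d$ with $\dim(\M_P)=\dim(\Mexp)$, and place it so that it has height $d$. By Lemma~\ref{lem:explower}, Proposition~\ref{prop:known}(3) and \eqref{eq:r},
\[
\lambda(0)+\lambda(d)\geq\frac{2g}{d-1}-\sigma-2\geq(6d+6)-(2d-4)-2=4d+8 .
\]
After a reflection, $\lambda(0)\geq2d+4$. Then $\lambda(1)\geq\frac{d-1}d\lambda(0)\geq2d$, so the row $y=1$ contains at least $2d-1$ consecutive interior lattice points.

Since $\lw(P^{(1)})=d-2$, there is an interior lattice point $(x_0,d-1)$. The row $y=1$ has two interior points at distance $d-2$ whose first coordinates are congruent to $x_0$ modulo $d-2$. These three points span a triangle $B$ equivalent to $(d-2)\Sigma$. Let $\Delta$ be the beehive triangulation given by Lemma~\ref{lem:extend}. Lemma~\ref{lem:honey} and Proposition~\ref{prop:known} show that $\M_\Delta\subset\Mgon$ and $\dim(\M_\Delta)=\dim(\M_P)$.
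\end{proof}

\section{Gonality for polygons with two long edges}\label{sec:long}

In this section we prove Theorem~\ref{thm:long}. A divisor will determine a translate of each triangle $T_v$ on the torus $\R^2/w\Z^2$. If the divisor has positive rank, these translates cover the torus more often than their total area allows.

Let $P$ be as in the theorem, so that $\lambda(y)>2d$ for all $y\in[0,w]$ by concavity. Let $\mathcal C$ be a smooth tropical curve with Newton polygon $P$, and let $\Gamma$ be the union of its bounded edges. Suppose that $\gon(\Gamma)\leq d$, and fix a divisor $D$ on $\Gamma$ of positive rank and degree exactly $d$.

\subsection{Translating the triangles}
Write $n=(n_X,n_Y)$ for the primitive direction of a ray. The numbers $n_X^+$, summed over all rays, give the height $w$ of $P$. On a compact connected metric graph, every real divisor of degree zero is the divisor of a piecewise linear function with real slopes. Applying this on $\Gamma$, we obtain a continuous piecewise linear function $\xi:\mathcal C\to\R$ such that
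\begin{itemize}
\item $\xi$ has constant outward slope $\frac dw\,n_X^+$ on each ray of direction $n$;
\item $\ord_p(\xi)=D(p)$ for every $p\in\mathcal C$, where slopes along rays are included in the order.
\end{itemize}

Let $v$ be a vertex with edge directions $n_1,n_2,n_3$, and let $\xi_1,\xi_2,\xi_3$ be the outgoing slopes of $\xi$ there. Their sum is an integer. Hence there is $\phi_v\in\R^2$, unique modulo $\Z^2$, with
\[
\langle\phi_v,n_i\rangle\equiv\xi_i\pmod{\Z}\qquad(i=1,2,3).
\]
For $z\in\R^2$, define
\[
V(z)=\{v\ :\ z\in T_v-w\phi_v+w\Z^2\}.
\]
This set depends only on $z$ modulo $w\Z^2$, and
\begin{equation}\label{eq:average}
\int_{[0,w)^2}|V(z)|\,dz\leq\sum_vA(T_v)=A(P).
\end{equation}

\begin{lemma}\label{lem:max}
Let $j\geq0$ be an integer. If $z$ and $z+(jw+d,0)$ both lie in $P$, then $|V(z)|\geq j+2$.
\end{lemma}

\begin{proof}
Suppose not, and choose vertices $v_0,\dots,v_j$, with repetition allowed, that include all of $V(z)$. Take a rational function $f$ on $\Gamma$ with $D+(f)\geq v_0$, and extend it to be constant on each ray. Define functions on $\mathcal C$ by
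\[
F=\xi+f+\sum_{k=1}^j\bigl(X-X(v_k)\bigr)^+,\qquad
\Theta(p)=wF(p)+\langle z,p\rangle-H(p).
\]
By the balancing condition, $(X-X(v_k))^+$ has non-negative order everywhere. Its order at $v_k$ is positive, since $X$ increases along some edge leaving $v_k$. So the order of $F$ is a non-negative integer at every point, and it is positive at each of $v_0,\dots,v_j$. The slopes of $F$ agree with those of $\xi$ modulo $\Z$.

The function $H$ is affine on each edge and each ray, so $\Theta$ is convex on each of them. Far out on a ray of direction $n$, the slope of $\Theta$ is
\[
(jw+d)\,n_X^++\langle z,n\rangle-\max_{z'\in P}\langle z',n\rangle .
\]
This is at most $0$, because $z$ and $z+(jw+d,0)$ lie in $P$. Hence $\Theta$ attains its maximum on $\mathcal C$ at some vertex $v$.

Let $F_1,F_2,F_3$ be the outgoing slopes of $F$ at $v$. Maximality gives
\begin{equation}\label{eq:slopes}
wF_i+\langle z,n_i\rangle\leq\max_{z'\in T_v}\langle z',n_i\rangle\qquad(i=1,2,3).
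\end{equation}
Adding these inequalities yields $w\ord_v(F)\leq1$. Since $w\geq2$, we get $\ord_v(F)=0$. In particular $v$ is none of $v_0,\dots,v_j$, so $v\notin V(z)$.

On the other hand, $F_1+F_2+F_3=0$ means that $F_i=\langle\phi,n_i\rangle$ for some $\phi\in\R^2$, and $\phi\equiv\phi_v$ modulo $\Z^2$. The inequalities \eqref{eq:slopes} then say that $z+w\phi\in T_v$. So $v\in V(z)$, a contradiction.
\end{proof}

\subsection{Proving Theorem~\ref{thm:long}}
Fix $y\in[0,w)$, and let $I=[L(y),R(y)-d]$. This interval has length $\lambda(y)-d>d$. For $x\in[0,w)$, let $k(x)$ be the number of points of $x+w\Z$ in $I$. When $k(x)\geq1$, apply Lemma~\ref{lem:max} at the leftmost of these points with $j=k(x)-1$. It gives $|V(x,y)|\geq k(x)+1$.

The integral of $k$ is $\lambda(y)-d$, and $k\geq1$ on a set of measure $\min\{w,\lambda(y)-d\}>d$. Therefore
\[
\int_0^w|V(x,y)|\,dx\geq\lambda(y)-d+\min\{w,\lambda(y)-d\}>\lambda(y).
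\]
Integrating over $y$ shows that the left side of \eqref{eq:average} exceeds $A(P)$. This contradiction proves the theorem.\qed

\section{Upper bounds on $\dim(\M_P)$ and $\dim(\Mexp)$}\label{sec:upper}

\subsection{Polygons with a short edge}
A polygon to which Theorem~\ref{thm:long} does not apply has, up to a constant, no more moduli than \eqref{eq:dim} allows for a polygon one unit taller.

\begin{lemma}\label{lem:short}
Let $P$ be a maximal non-hyperelliptic polygon of genus $g$ and height $w$, with $\lambda(w)\leq2w$. Then $\dim(\M_P)\leq U(g,w+1)+5$.
\end{lemma}

\begin{proof}
Suppose first that $\lambda(0)>\lambda(1)$, so that $P$ has a bottom edge. Let $k$ be an integer with $L(0)-L(1)\leq k\leq R(0)-R(1)$. By convexity, $L(y)+k\geq L(y-1)$ and $R(y)+k\leq R(y-1)$ for $y=1,\dots,w$. So $(k,-1)$ is a column vector, and
\[
c(P)\geq\lambda(0)-\lambda(1)-1.
\]
This inequality is trivial if $\lambda(0)\leq\lambda(1)$. With \eqref{eq:r}, it gives
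\[
r(P)-c(P)\leq\lambda(1)+\lambda(w)+2w+1.
\]
By concavity of $\lambda$ on $[1,w]$,
\[
g\geq\sum_{y=1}^{w-1}\bigl(\lambda(y)-1\bigr)\geq\frac w2\lambda(1)+\frac{w-2}2\lambda(w)-(w-1)\geq\frac w2\bigl(\lambda(1)+\lambda(w)\bigr)-3w .
\]
Thus $\lambda(1)+\lambda(w)\leq2g/w+6$. Proposition~\ref{prop:known}(3) now gives
\[
\dim(\M_P)\leq g+\frac{2g}{w}+2w+4=U(g,w+1)+5.\qedhere
\]
\end{proof}

\subsection{The cost of the residue of $g$}
Next we show that the loss in Lemma~\ref{lem:explower} is essentially unavoidable.

\begin{proposition}\label{prop:residue}
Let $d\geq3$, $g\geq3d^2$ and $\kappa=\kappa(g,d)$. Then
\[\dim(\Mexp)\leq U(g,d)-\sqrt{2\kappa}+20.\]
\end{proposition}

\begin{proof}
By \eqref{eq:dim}, it suffices to show that every polygon $P$ of genus $g$ and height $d$ has $\Lambda=\Lambda(P)\geq\sqrt{2\kappa}-18$. Suppose otherwise. Then $d>\kappa>162$, and \eqref{eq:Lambda} gives $\delta<\sqrt{2d}<\lfloor d/6\rfloor$.

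The interval $[d/3,2d/3]$ contains $\lfloor d/6\rfloor$ disjoint pairs of consecutive integers. So there is such a pair $y_0,y_0+1$ at which both $L$ and $R$ take integer values. Let $L_0$ and $R_0$ be the affine functions that agree with $L$ and $R$ on $[y_0,y_0+1]$. They have integer coefficients and bound a trapezoid $T\supset P$ of height $d$. The lengths $a,b$ of its horizontal sides differ by a multiple of $d$. Hence $g(T)=(d-1)(a+b-2)/2$ is divisible by $q_d$. Also $\Lambda(T)=0$. Setting $k=g(T)-g$ and $t=r(T)-r(P)$, we obtain
\[
k\geq\kappa,\qquad \Lambda=t-\frac{2k}{d-1}.
\]

Both $k$ and $t$ are sums of contributions from the four corners. Consider the lower left corner, and put $\psi=L-L_0$ and $p=\psi(0)$. There is no contribution if $p=0$. Otherwise, the convex function $\psi$ decreases strictly to its first zero, which is an integer $j\leq2d/3$. The corner contributes $t'=p+\delta'$ to $t$, where $\delta'$ counts the non-integers among $\psi(1),\dots,\psi(j-1)$. At most $p$ of the values $\psi(0),\dots,\psi(j-1)$ are integers, so $j\leq t'$. The contribution $k'$ to $k$ satisfies
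\[
2k'=2\sum_{y=1}^{j-1}\lfloor\psi(y)\rfloor\leq p(j-1)\leq t'\min\bigl\{t',\tfrac23(d-1)\bigr\}.
\]
The other three corners behave in the same way. Summing gives $2k\leq t^2$ and $2k/(d-1)\leq2t/3$. The second inequality implies $t\leq3\Lambda$, and then the first implies
\[
\frac{2k}{d-1}\leq\frac{9\Lambda^2}{d-1}\leq\frac{18\kappa}{d-1}\leq18.
\]
So $\Lambda\geq t-18\geq\sqrt{2\kappa}-18$, a contradiction.
\end{proof}

Together with Lemmas~\ref{lem:sigma} and~\ref{lem:explower}, this shows that for $g\geq3d^2$ both $\Mexp$ and the algebraic space $\mathcal M^{\mathrm{nd}}_{g,d}$ have dimension $U(g,d)-\sqrt{2\kappa(g,d)}+O(d^{1/4})$.

\section{Equality of the dimensions above the threshold}\label{sec:equal}

\begin{proposition}\label{prop:wider}
Let $d\geq3$ and $g\geq3d^2$. Let $P$ be a maximal polygon of genus $g$ with $\egon(P)>d$. If $\M_P$ contains a graph of gonality $d$, then
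\[\dim(\M_P)\leq U(g,d+2)+6.\]
\end{proposition}

\begin{proof}
Place $P$ so that it has height $w=\lw(P)\geq d+1$.

\emph{Case 1: $w=d+1$.} By Theorem~\ref{thm:long}, one of $\lambda(0)$ and $\lambda(w)$ is at most $2d$. After a reflection, Lemma~\ref{lem:short} gives the result.

\emph{Case 2: $w\geq d+2$.} Put $n=w-1$. By \eqref{eq:dim}, it is enough to prove that
\begin{equation}\label{eq:diff}
U(g,w)-U(g,d+2)=2(n-d-1)\Bigl(1-\frac{g}{n(d+1)}\Bigr)\leq4 .
\end{equation}
By \eqref{eq:area}, Pick's theorem and \eqref{eq:Lambda},
\[
\tfrac38w^2\leq g+\frac{r(P)}2-1\leq\frac{gw}{w-1}+w,\qquad\text{so}\qquad g\geq\frac{n(3n-5)}8 .
\]
If $n\geq3d+4$, this gives $g\geq n(d+1)$, and the difference in \eqref{eq:diff} is at most $0$. Suppose instead that $n\leq3d+3$. We have $g\geq nd$: this follows from $g\geq3d^2$ if $n\leq3d$, and from the last display if $n\geq3d+1$. So the difference is at most $2(n-d-1)/(d+1)\leq4$.
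\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
The hypothesis implies $g\geq3d^2$, so Proposition~\ref{prop:lower} gives one inequality. It also implies
\[
U(g,d)-U(g,d+2)=\frac{4g}{d^2-1}-4\geq\sigma+8 .
\]
By Lemma~\ref{lem:explower}, we then have $\dim(\Mexp)\geq U(g,d+2)+6$.

By Proposition~\ref{prop:known}, $\Mgon$ is covered by finitely many spaces $\M_P$ that meet it, with $P$ maximal and $\egon(P)\geq d$. Those with $\egon(P)=d$ lie in $\Mexp$. The others have dimension at most $U(g,d+2)+6$, by Proposition~\ref{prop:wider}. Hence $\dim(\Mgon)\leq\dim(\Mexp)$.
\end{proof}

\section{Dimensions below the threshold}\label{sec:sharp}

\subsection{Curves of gonality $d$ from wider polygons}
We split a cut trapezoid along a primitive chord. One piece will have height $d$, and the other will have horizontal width less than $d$. The chord is dual to a bridge, across which the two pieces can share their chips.

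\begin{proposition}\label{prop:bridge}
Let $3\leq d<w$, $e\geq3$ and $b\geq0$. Assume that $m:=b+e(w-d)\leq d-1$ and $|J|\leq d-1$. If $g$ is the genus of $T=T(w,e,b,J)$, then
\[
\dim(\Mgon)\geq U(g,w)-e-2|J|-11 .
\]
\end{proposition}

\begin{proof}
We have $\rho(d)=m\geq3$. The chord from $(0,d-m-1)$ to $(m,d)$ has direction $(m,m+1)$, so it is primitive. It divides $T$ into a lower polygon $P_1$ and an upper polygon $P_2$, and $g=g(P_1)+g(P_2)$.

The inequality $\rho(y)\geq m+d-y$ holds at $y=0$ and $y=d$, and hence on $[0,d]$ by concavity. So $P_1^{(1)}$ contains
\[
B_1=\conv\{(m,1),(m+d-2,1),(m,d-1)\},
\]
which is a translate of $(d-2)\Sigma$. Also $P_2^{(1)}$ contains the unimodular triangle $B_2=\conv\{(1,d-1),(1,d),(2,d)\}$. Let $\Delta_i$ be the triangulation of $P_i$ that Lemma~\ref{lem:extend} provides for $B_i$.

After adding an affine function, any height functions on $P_1$ and $P_2$ agree at the two ends of the chord. Adding a large multiple of a convex function that bends only along the chord then shows that $\Delta=\Delta_1\cup\Delta_2$ is regular. We show that $\M_\Delta\subset\Mgon$, and then estimate its dimension.

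\emph{Gonality.} Lemma~\ref{lem:honey} shows that every graph in $\M_\Delta$ has gonality at least $d$. For the reverse inequality we use the divisors cut out by lines, as in \cite[Section 3]{CDMY}. Given a smooth tropical curve and a nonzero integer linear form $\ell$, place $\ell(n)^+$ chips at the base of each ray of direction $n$. The resulting divisor $D_\ell$ on the union of the bounded edges has positive rank. Indeed, for any point $p$, the divisor $D_\ell+(\max\{\ell,\ell(p)\})$ is effective by balancing. It contains $p$ unless $p$ is interior to an edge on which $\ell$ is constant. In that case it contains both ends of the edge, and moving these two chips toward each other reaches $p$.

The bounded part of a curve dual to $\Delta$ consists of the bounded parts $\Gamma_1,\Gamma_2$ of curves dual to $\Delta_1,\Delta_2$, joined by a bridge with ends $p_i\in\Gamma_i$. The outer normal of $P_1$ along the chord is $(-m-1,m)$, and $P_1$ has height $d$. So the divisor $D=D_{-X}$ on $\Gamma_1$ has degree $d$ and satisfies $D\geq(m+1)p_1$. The only outer normal of $P_2$ with negative second coordinate is $(m+1,-m)$. So $D_{-Y}=mp_2$ has positive rank on $\Gamma_2$. All points of the bridge are linearly equivalent, and a rational function on either side extends by a constant to the rest of the graph. Hence $D$ has positive rank on the whole graph, and the gonality is exactly $d$.

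\emph{Dimension.} A segment of $\Delta$ joining two interior lattice points is dual to an entire edge of the skeleton. The length of this edge is a linear function of the heights, and it vanishes exactly when the heights are affine on the two adjacent triangles. If all these functions vanish, then on each $P_i$ the heights are affine on the interior lattice points together with the anchors. Heights on $P_1$ and $P_2$ can be prescribed independently modulo affine functions. So if $\Delta_1$ and $\Delta_2$ have $N$ anchors in total, then
\[
\dim(\M_\Delta)\geq g+N-6 .
\]

Let $s$ be the length of the list $J$. Counting the interior lattice points next to each side gives the following lower bounds for the sum of $\mu(\epsilon)$ over the edges on that side.
\[
\begin{array}{c|ccc}
&\text{horizontal side}&\text{left side}&\text{right side}\\ \hline
P_1&\rho(0)-e-1&d-m-1&d-1\\
P_2&b&w-d+m-1&w-d
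\end{array}
\]
The points used are those of the rows $y=1$ and $y=w-1$, those of the column $x=1$, and the points $(\rho(y)-1,y)$. Note that the chord crosses $x=1$ at height $d-m+1/m$.

The six entries sum to $r(T)-e-4$ and involve at most $s+6$ edges. By Lemma~\ref{lem:extend}(2), $N\geq r(T)-e-s-10$. By \eqref{eq:trap}, $g+r(T)\geq U(g,w)+5-|J|$. Since $s\leq|J|$, the bound follows.
\end{proof}

\subsection{Proving Theorem~\ref{thm:main}}
Let $\sigma=\sigma(\kappa(g,d))$. For $d=3,4,5$, the first bound in Lemma~\ref{lem:sigma} gives $\sigma\leq0,4,2$ respectively. For $d\geq6$, the second gives $\sigma\leq\frac32+\sqrt{6d}$. In every case $3+\sigma/4\leq2\sqrt d$, so Theorem~\ref{thm:criterion} applies whenever $g\geq2d^{5/2}$. The third bound in Lemma~\ref{lem:sigma}, with $\kappa(g,d)<q_d$, gives in the same way
\[
g_0(d)\leq\tfrac14d^2\sqrt{2q_d}+O(d^{9/4}).
\]

For the lower bound, let $d$ be large and put $e=\lfloor\sqrt{q_d/2}\rfloor-17$. The triangle $T(d+1,e,0,\emptyset)$ has genus
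\[
g=\frac{d\,(e(d+1)-2)}2=\tfrac14d^2\sqrt{2q_d}+O(d^2).
\]
We have $U(g,d)-U(g,d+1)=e+\frac{2e-2}{d-1}-2\leq e$. So Proposition~\ref{prop:bridge} gives
\[
\dim(\Mgon)\geq U(g,d)-2e-11\geq U(g,d)-\sqrt{2q_d}+23 .
\]
For either parity of $d$, both $d$ and $d(d+1)/2$ are congruent to $1$ modulo $q_d$. Hence $g\equiv e-1\pmod{q_d}$, and $\kappa(g,d)=q_d-e+1$. Thus $2\kappa(g,d)\geq2q_d-\sqrt{2q_d}\geq(\sqrt{2q_d}-1)^2$, and Proposition~\ref{prop:residue} gives
\[
\dim(\Mexp)\leq U(g,d)-\sqrt{2q_d}+21 .
\]
So \eqref{eq:main} fails for this $g$, and $g_0(d)>g$. We conclude that
\[
g_0(d)=\tfrac14d^2\sqrt{2q_d}+O(d^{9/4}),
\]
and substituting the value of $q_d$ finishes the proof.\qed

\subsection{Proving Theorem~\ref{thm:density}}
Fix $0<\eta<1/10$. We first show that for most $g\leq G$, some even $w$ slightly larger than $d$ has $\kappa(g,w)\leq\eta d$.

Let $\Omega_K$ be the set of $\theta\in\R/\Z$ for which $0,\theta,\dots,K\theta$ cut the circle into arcs shorter than $\eta/2$. These sets are open and increasing, and their union contains every irrational. Fix $K$ so that $\Omega_K$ has measure greater than $1-\eta$.

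Let $n_0$ be the odd one of $d$ and $d+1$. Put $n_i=n_0+2i$ and $\theta_g=2g/n_0^2$. Since $G/d^2\to\infty$, the numbers $\theta_g$ with $g\leq G$ become equidistributed modulo $1$. So $\theta_g\in\Omega_K$ for a proportion at least $1-\eta-o(1)$ of these genera. Since $G=o(d^3)$, we have uniformly
\[
-\frac g{n_i}=-\frac g{n_0}+i\theta_g+o(1)\qquad(0\leq i\leq K,\ g\leq G).
\]
If $\theta_g\in\Omega_K$, then $-g/n_0+i\theta_g$ lies in $(\eta/8,5\eta/8)$ modulo $1$ for some $i\leq K$. Put $w=n_i+1$, so that $w$ is even, $w>d$ and $q_w=n_i$. For large $d$, the fractional part of $-g/n_i$ is less than $3\eta/4$, and hence $\kappa(g,w)\leq\eta d$.

Now discard the genera with $g<3d^2$ or $\kappa(g,d)<5\eta d$. Since $q_d\geq(d-1)/2$, they form a proportion at most $10\eta+o(1)$. For each remaining $g$ with $\theta_g\in\Omega_K$, take $w$ as above and write
\[
\frac{g+\kappa(g,w)}{w-1}+1=b+\frac{ew}2,\qquad 0\leq b<\frac w2,
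\]
with integers $b,e$. Let $J$ attain $\sigma(\kappa(g,w))$. By \eqref{eq:trap}, $T(w,e,b,J)$ has genus $g$.

For large $d$ we have $e\geq3$, and $e=o(\sqrt d)$ because $G=o(d^{5/2})$. Also $w-d\leq2K+2$ and $|J|\leq\sqrt{2\eta d}+o(\sqrt d)$. So the hypotheses of Proposition~\ref{prop:bridge} hold. Since $U(g,w)=U(g,d)-o(\sqrt d)$, Propositions~\ref{prop:bridge} and~\ref{prop:residue} give
\[
\dim(\Mgon)-\dim(\Mexp)\geq\sqrt{10\eta d}-\sqrt{8\eta d}-o(\sqrt d),
\]
which is positive for large $d$. This applies to a proportion at least $1-11\eta-o(1)$ of the genera $g\leq G$, and $\eta$ can be taken arbitrarily small.\qed

\subsection{Future directions}
Theorem~\ref{thm:main} determines $g_0(d)$ up to $O(d^{9/4})$, and we have not found its exact value. Our equality results also say nothing about $g<3d^2$. In that range, polygons that are far from trapezoids can attain $\dim(\Mexp)$, so a list of all pairs $(g,d)$ satisfying \eqref{eq:main} would need further estimates.

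\begin{thebibliography}{CDJMS}

\bibitem[Bak08]{Bak08} M.~Baker, \emph{Specialization of linear systems from curves to graphs}, Algebra Number Theory 2 (2008).

\bibitem[Bli14]{Bli14} H.~F.~Blichfeldt, \emph{A new principle in the geometry of numbers, with some applications}, Trans. Amer. Math. Soc. 15 (1914).

\bibitem[BJMS]{BJMS} S.~Brodsky, M.~Joswig, R.~Morrison and B.~Sturmfels, \emph{Moduli of tropical plane curves}, Res. Math. Sci. 2 (2015).

\bibitem[CDMY]{CDMY} D.~Cartwright, A.~Dudzik, M.~Manjunath and Y.~Yao, \emph{Embeddings and immersions of tropical curves}, Collect. Math. 67 (2016); arXiv:1409.7372.

\bibitem[CC12]{CC12} W.~Castryck and F.~Cools, \emph{Newton polygons and curve gonalities}, J. Algebraic Combin. 35 (2012); arXiv:1106.3762.

\bibitem[CC17]{CC17} W.~Castryck and F.~Cools, \emph{Linear pencils encoded in the Newton polygon}, Int. Math. Res. Not. (2017); arXiv:1402.4651.

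\bibitem[CDJMS]{CDJMS} D.~Coles, N.~Dutta, S.~Jiang, R.~Morrison and A.~Scharf, \emph{The moduli space of tropical curves with fixed Newton polygon}, Adv. Geom. 22 (2022); arXiv:2002.10874.

\bibitem[DRS]{DRS} J.~De Loera, J.~Rambau and F.~Santos, \emph{Triangulations: Structures for Algorithms and Applications}, Springer, 2010.

\bibitem[EEH+]{EEH} M.~Echavarria, M.~Everett, R.~Huang, L.~Jacoby, R.~Morrison and B.~Weber, \emph{On the scramble number of graphs}, Discrete Appl. Math. 310 (2022); arXiv:2103.15253.

\bibitem[FM74]{FM74} L.~Fejes T\'oth and E.~Makai, Jr., \emph{On the thinnest non-separable lattice of convex plates}, Studia Sci. Math. Hungar. 9 (1974).

\bibitem[HJJS]{HJJS} M.~Harp, E.~Jackson, D.~Jensen and N.~Speeter, \emph{A new lower bound on graph gonality}, Discrete Appl. Math. 309 (2022); arXiv:2006.01020.

\bibitem[LMNW]{LMNW} D.~Leitz, R.~Morrison, S.~Newman-Taylor and V.~X.~Wang, \emph{The $d$-gonal locus in the moduli space of tropical plane curves}, arXiv:2511.20805.

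\end{thebibliography}

\end{document}
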